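\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hs}{\mathcal H}
\newcommand{\Ks}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathcal N}
\newcommand{\cb}{\mathit{cb}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vnotimes}{\,\overline{\otimes}\,}

\begin{document}

\title[Tensor decompositions of close II$_1$ factors]{Tensor decompositions of close II$_1$ factors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cameron, Christensen, Sinclair, Smith, White and Wiggins that a II$_1$ factor close to a tensor product splits as a tensor product of nearby subfactors. The argument avoids the reduction to standard form, and raises the admissible distance from $3.3\times10^{-42}$ to $1/1300$. The same method proves their theorem on Cartan masas.
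\end{abstract}

\maketitle

\section{Introduction}

Kadison and Kastler \cite{KK} measured the distance between two operator algebras by comparing their unit balls, and conjectured that algebras at a small distance are spatially isomorphic. For amenable von Neumann algebras this was settled in \cite{C:Invent,RT,C:Acta}, and the first nonamenable cases were obtained by Cameron, Christensen, Sinclair, Smith, White and Wiggins in \cite{Duke}. In \cite[Theorem 3.6]{Struct} the same authors proved that a II$_1$ factor $N$ within $3.3\times10^{-42}$ of a tensor product $M=P\vnotimes Q$ is generated by commuting subfactors $S$ and $T$ close to $P$ and $Q$. They also showed that close II$_1$ factors have the same conjugacy classes of Cartan masas \cite[Theorem 2.1]{Struct}. A recent preprint \cite{OAI} proves the conjecture for all von Neumann algebras, and so yields qualitative forms of both results. Its treatment of finite factors starts from the common standard representation constructed in \cite[Section 4]{Duke}, and adds a boundary argument and a uniform estimate for commutators.

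Our purpose is to prove the tensor product theorem directly, with better constants (Theorem \ref{Main}). We choose $S$ and $T$ as in \cite{Struct}. It is easy to see that they commute and are close to $P$ and $Q$, and the difficulty is to show that they generate $N$. In \cite{Struct} this is done by moving $M$ and $N$ into standard position, making four further unitary perturbations to place $S$ and $T$ on separate legs of a Hilbert space tensor product, and comparing dimensions. We replace all of this by one observation. Every unit vector of $L^2(P)\otimes L^2(Q)$ is, up to a small error, the image of the trace vector under a contractive row over $P$ times a contractive column over $Q$, provided that right multiplications by common matrix subalgebras are allowed as coefficients. Exchanging these for a nearby row over $S$ and column over $T$ shows that $L^2(M)$ lies close to $L^2((S\cup T)'')$. The comparison takes place in the GNS space of one state extending both traces. It forces $(S\cup T)''$ to have index less than $2$ in $N$, and so to equal $N$.

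Apart from textbook facts, the proof uses Popa's irreducible hyperfinite subfactors, one application of Christensen's embedding theorem, and the fact that a proper subfactor has index at least $2$. No result of \cite{Struct} or \cite{OAI}, and no part of the reduction in \cite{Duke}, is assumed. The elementary steps which we take over from these papers are credited and proved where they occur.

Throughout, von Neumann algebras on $\Hs$ and their subalgebras contain the identity $I$. We write $A\vee B$ for $(A\cup B)''$, and call $B\subseteq M$ \emph{irreducible} if $B'\cap M=\mathbb CI$.

\begin{definition}[\cite{KK,C:Acta}]
For von Neumann algebras $A,B\subseteq\B(\Hs)$, let $d(A,B)$ be the Hausdorff distance between their unit balls in the operator norm, and put $d_{\cb}(A,B)=\sup_nd(A\otimes\mathbb M_n,B\otimes\mathbb M_n)$. The notation $A\subset_\gamma B$ means that, for some $\gamma'<\gamma$, each $x\in A$ is within $\gamma'\|x\|$ of an element of $B$.
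\end{definition}

For a unitary $v$ we have $d_{\cb}(A,vAv^*)\leq2\|v-I\|$. Riesz's lemma on closed subspaces gives
\begin{equation}\label{Riesz}
A\subseteq B\ \text{ and }\ d(A,B)<1\quad\Longrightarrow\quad A=B.
\end{equation}
We need the following part of \cite[Theorem 4.3, Corollary 4.4]{C:Acta}.

\begin{theorem}[Christensen]\label{Embed}
If $A,N\subseteq\B(\Hs)$ are von Neumann algebras, $A$ is amenable, and $A\subset_\gamma N$ with $\gamma<1/100$, then some unitary $v$ satisfies $vAv^*\subseteq N$, $\|v-I\|\leq150\gamma$, and $\|vxv^*-x\|\leq100\gamma\|x\|$ for all $x\in A$.
\end{theorem}

Section \ref{S2} contains three averaging lemmas, and Section \ref{S3} proves the tensor product theorem. Section \ref{S4}, which is independent of Section \ref{S3}, applies the same lemmas to Cartan masas. Two questions are recorded in Section \ref{S5}.

\section{Relative commutants, traces and generation}\label{S2}

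In this section $M$ and $N$ are II$_1$ factors on $\Hs$, with traces $\tau_M$ and $\tau_N$. We begin with a standard estimate (cf.\ \cite[Proposition 2.7]{C:IJM} and \cite[Lemma 3.3]{Struct}).

\begin{lemma}\label{RelCom}
For von Neumann subalgebras $B\subseteq M$ and $C\subseteq N$,
\begin{equation}
d(B'\cap M,C'\cap N)\leq d(M,N)+2d(B,C).
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma>d(M,N)$ and $\delta>d(B,C)$. Given a contraction $x\in B'\cap M$, choose a contraction $y\in N$ with $\|x-y\|<\gamma$. Each unitary $u\in C$ is within $\delta$ of some $b\in B$, so $\|uxu^*-x\|=\|[u-b,x]\|\leq2\delta$ and $\|uyu^*-x\|\leq\gamma+2\delta$. The trace preserving expectation of $y$ onto $C'\cap N$ lies in the weak$^*$ closed convex hull of the elements $uyu^*$. It is therefore a contraction within $\gamma+2\delta$ of $x$. The other direction is symmetric.
\end{proof}

Next we place $L^2(M)$ and $L^2(N)$ in a single Hilbert space, using a hypertrace in the sense of Connes \cite{Co}. States extending one of the two traces appear in \cite[Lemma 2.15]{Duke}; here both traces must be extended exactly.

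\begin{lemma}\label{State}
Let $B\subseteq M\cap N$ be generated by an increasing sequence of finite dimensional subalgebras $B_n$. Suppose that $B'\cap M=B'\cap N$, and that $\tau_M=\tau_N$ on this algebra. Then there is a state $\varphi$ on $\B(\Hs)$ which extends both $\tau_M$ and $\tau_N$ and satisfies
\begin{equation}\label{Central}
\varphi(bx)=\varphi(xb),\qquad b\in B,\ x\in\B(\Hs).
\end{equation}
\end{lemma}

\begin{proof}
Fix a free ultrafilter $\omega$, and define a unital positive map $\Phi:\B(\Hs)\to B'$ by the weak$^*$ limit
\begin{equation}
\Phi(x)=\lim_{n\to\omega}\int_{\U(B_n)}uxu^*\,du.
\end{equation}
It maps $M$ into $B'\cap M$ and $N$ into $B'\cap N$, and it preserves both traces since they are normal. Take any state $\psi$ on $\B(\Hs)$ extending $\tau_M$, and put $\varphi=\psi\circ\Phi$. By hypothesis $\psi$ agrees with $\tau_N$ on $B'\cap N$, so $\varphi$ extends both traces. Invariance of Haar measure gives \eqref{Central} for $b\in\bigcup_nB_n$. By the Cauchy--Schwarz inequality both sides of \eqref{Central} are bounded in modulus by $\|x\|\|b\|_2$, so the identity extends to $B$.
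\end{proof}

Let $\Ks$ be the GNS space of such a state $\varphi$, with cyclic vector $\xi$. We omit the symbol for the left action of $\B(\Hs)$ on $\Ks$. By \eqref{Central}, the formula $(x\xi)b=xb\xi$ defines a $*$-representation of $B^{\op}$ on $\Ks$ commuting with the left action. For a von Neumann subalgebra $D$ of either $M$ or $N$, we identify $L^2(D)$ with $\overline{D\xi}\subseteq\Ks$. When $D\supseteq B$, the actions of $D$ and $B^{\op}$ on this subspace are the usual left and right multiplications.

The last lemma turns an estimate in $\Ks$ into an equality of algebras. Its proof uses Christensen's method of averaging in the basic construction \cite{C:MA}, and Jones's theorem that a subfactor $N_0\neq N$ of a II$_1$ factor has index $[N:N_0]\geq2$ \cite{J}.

\begin{lemma}\label{Generate}
With $\Ks$ and $\xi$ as above, let $N_0\subseteq N$ be an irreducible von Neumann subalgebra. Suppose that $\dist(x\xi,L^2(N_0))\leq\alpha$ for all contractions $x\in M$, where $\alpha+d(M,N)<1/\sqrt2$. Then $N_0=N$.
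\end{lemma}

\begin{proof}
Put $\beta=\alpha+d(M,N)$, and let $e$ be the projection of $L^2(N)$ onto $L^2(N_0)$. For each unitary $u\in N$ we have $\dist(u^*\xi,L^2(N_0))\leq\beta$, and so $\langle ueu^*\xi,\xi\rangle\geq1-\beta^2$.

The basic construction $\langle N,e\rangle=(JN_0J)'$ on $L^2(N)$ has a faithful normal semifinite trace with $\Tr(e)=1$ and $\Tr(I)=[N:N_0]$. Every $h$ in the weak$^*$ closed convex hull of $\{ueu^*:u\in\U(N)\}$ satisfies
\begin{equation}
0\leq h\leq I,\qquad\Tr(h)\leq1,\qquad\langle h\xi,\xi\rangle\geq1-\beta^2.
\end{equation}
Choose $h$ to minimise $\Tr(h^2)$. It exists by lower semicontinuity and is unique by the parallelogram law, so it commutes with $N$. Since $N'\cap\langle N,e\rangle=J(N_0'\cap N)J=\mathbb CI$, we have $h=\lambda I$ with $\lambda\geq1-\beta^2>1/2$. Thus $[N:N_0]\leq1/\lambda<2$, and $N_0=N$.
\end{proof}

\section{Tensor products}\label{S3}

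Suppose that a II$_1$ factor $M$ is generated by commuting II$_1$ factors $P$ and $Q$. Uniqueness of the trace on $P$ gives $\tau_M(pq)=\tau_M(p)\tau_M(q)$ for $p\in P$ and $q\in Q$. Hence $M\cong P\vnotimes Q$ and $L^2(M)=L^2(P)\otimes L^2(Q)$. When $M$ has separable predual, Popa's theorem \cite[Corollary 4.1]{P} provides irreducible hyperfinite II$_1$ subfactors $R_1\subseteq P$ and $R_2\subseteq Q$. We keep this notation in the next three lemmas, and put $R=R_1\vee R_2$. The commutation theorem for tensor products gives
\begin{equation}\label{Comm}
R_2'\cap M=P,\qquad R_1'\cap M=P'\cap M=Q,\qquad R'\cap M=\mathbb CI.
\end{equation}

The first lemma is the observation on which the proof rests, and it involves only $M$. Row and column factorisations are a familiar device in the study of norming algebras and the similarity problem; see \cite{Pi,PSS}, and \cite{Pop} for the similarity problem for tensor products. If $F\subseteq R_1$ and $G\subseteq R_2$ are full matrix algebras, we let $P\otimes F^{\op}$ and $Q\otimes G^{\op}$ act on $L^2(M)$ by left and right multiplication.

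\begin{lemma}\label{RowCol}
Let $\xi\in L^2(M)$ be the trace vector. Given $\eta\in L^2(M)$ with $\|\eta\|\leq1$ and $\eps>0$, there are full matrix algebras $F\subseteq R_1$ and $G\subseteq R_2$, a contractive row $a=(a_1,\dots,a_n)$ over $P\otimes F^{\op}$, and a contractive column $b=(b_1,\dots,b_n)^t$ over $Q\otimes G^{\op}$, such that
\begin{equation}
\Big\|\eta-\sum_{i=1}^na_ib_i\xi\Big\|<\eps.
\end{equation}
\end{lemma}

\begin{proof}
Write $\xi=\xi_P\otimes\xi_Q$. By density we may assume that $\eta=\sum_{i=1}^n\alpha_i\otimes\beta_i$, with the $\alpha_i$ orthonormal and $\sum_i\|\beta_i\|^2\leq1$. The rank one operators $A_i=\langle\,\cdot\,,\xi_P\rangle\alpha_i$ on $L^2(P)$ and $B_i=\langle\,\cdot\,,\xi_Q\rangle\beta_i$ on $L^2(Q)$ satisfy
\begin{equation}\label{RankOne}
\sum_iA_iA_i^*\leq I,\qquad\sum_iB_i^*B_i\leq I,\qquad\sum_iA_i\xi_P\otimes B_i\xi_Q=\eta.
\end{equation}

Let $(F_k)$ be an increasing sequence of full matrix algebras generating $R_1$. Each $P\otimes F_k^{\op}$ is a factor acting normally on $L^2(P)$, so this action is faithful, and hence isometric at every matrix level. The union of these algebras has commutant $J_P(R_1'\cap P)J_P=\mathbb CI$, so it is strongly dense in $\B(L^2(P))$. Apply Kaplansky's density theorem to $n\times n$ matrices and compress to the first row. This shows that $(A_i)$ is a strong limit of contractive rows over the algebras $P\otimes F_k^{\op}$. In the same way $(B_i)$ is a strong limit of contractive columns over algebras $Q\otimes G^{\op}$. Substituting sufficiently good approximants in the last equation of \eqref{RankOne} completes the proof.
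\end{proof}

Now let $N$ be a II$_1$ factor close to $M$. We first suppose that $R\subseteq N$, and define
\begin{equation}
S=R_2'\cap N,\qquad T=R_1'\cap N.
\end{equation}
These definitions and the argument for the next lemma come from the proofs of \cite[Lemma 3.5(i),(ii) and Theorem 3.6]{Struct}.

\begin{lemma}\label{Commute}
Suppose that $R\subseteq N$ and $d(M,N)<1/4$. Then $R'\cap N=\mathbb CI$, the algebras $S$ and $T$ are commuting {\rm II}$_1$ factors, and
\begin{equation}\label{CB}
d_{\cb}(P,S),\ d_{\cb}(Q,T)\leq d(M,N).
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{RelCom} gives $d(\mathbb CI,R'\cap N)<1$, so $R'\cap N=\mathbb CI$ by \eqref{Riesz}. The centres of $S\supseteq R_1$ and $T\supseteq R_2$ lie in $R'\cap N$, so both are II$_1$ factors.

Fix $n$ and a unital copy $F\subseteq R_2$ of $\mathbb M_n$, and put $D=F'\cap R_2$. Any von Neumann algebra $X\supseteq F$ equals $(F'\cap X)\vee F$. Hence $R_2=D\vee F$, and
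\begin{equation}
D'\cap M=P\vee F,\qquad D'\cap N=S\vee F.
\end{equation}
By Lemma \ref{RelCom}, these two algebras are at distance at most $d(M,N)$. The canonical isomorphism $\B(\Hs)\cong F'\otimes\mathbb M_n$ carries them to $P\otimes\mathbb M_n$ and $S\otimes\mathbb M_n$. This proves \eqref{CB} for $P$ and $S$, and the other estimate is symmetric.

Finally, $S'\cap N\subseteq T$ because $R_1\subseteq S$. Since $Q=P'\cap M$, Lemma \ref{RelCom} and \eqref{CB} give
\begin{equation}
d(S'\cap N,T)\leq d(S'\cap N,P'\cap M)+d(Q,T)\leq4d(M,N)<1.
\end{equation}
Thus $T=S'\cap N$ by \eqref{Riesz}.
\end{proof}

\begin{lemma}\label{Gen}
Suppose that $R\subseteq N$ and $d(M,N)<\gamma<1/(3\sqrt2)$. Then $N=S\vee T$.
\end{lemma}

\begin{proof}
Since $1/(3\sqrt2)<1/4$, Lemma \ref{Commute} applies. So $R$ is irreducible in both $M$ and $N$, and $N_0=S\vee T\supseteq R$ is irreducible in $N$. Form $\Ks$ and $\xi$ from the state given by Lemma \ref{State} with $B=R$.

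Take $\eta\in L^2(M)$ with $\|\eta\|\leq1$ and $\eps>0$, and let $F$, $G$, $a$ and $b$ be as in Lemma \ref{RowCol}. As $F^{\op}$ and $G^{\op}$ are full matrix algebras, \eqref{CB} provides a contractive row $a'$ over $S\otimes F^{\op}$ and a contractive column $b'$ over $T\otimes G^{\op}$ with
\begin{equation}
\|a-a'\|<\gamma,\qquad\|b-b'\|<\gamma.
\end{equation}
(Pad with zeros to obtain square matrices, approximate, and compress.) These norms are computed over $\B(\Hs)\otimes F^{\op}$ and $\B(\Hs)\otimes G^{\op}$. Both of these C$^*$-algebras are represented on $\Ks$ by left and right multiplication. We may therefore regard $a,a'$ as contractions $\Ks^n\to\Ks$ and $b,b'$ as contractions $\Ks\to\Ks^n$, with the same estimates. Then
\begin{equation}
\|\eta-a'b'\xi\|\leq\|\eta-ab\xi\|+\|(a-a')b\xi\|+\|a'(b-b')\xi\|<\eps+2\gamma.
\end{equation}
The vector $a'b'\xi$ lies in $N_0\xi$, because $S$, $T$, $F$ and $G$ are all contained in $N_0$. Hence $\dist(\eta,L^2(N_0))\leq2\gamma$. Since $3\gamma<1/\sqrt2$, Lemma \ref{Generate} gives $N_0=N$.
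\end{proof}

It remains to remove the assumption that $R\subseteq N$. The resulting theorem contains \cite[Theorem 3.6]{Struct}, which assumes $\gamma<3.3\times10^{-42}$ and has $200\sqrt2+1$ in place of $201$.

\begin{theorem}\label{Main}
Let $M,N\subseteq\B(\Hs)$ be {\rm II}$_1$ factors with separable preduals and $d(M,N)<\gamma<1/1300$. Suppose that $M=P\vee Q$ for commuting {\rm II}$_1$ factors $P$ and $Q$. Then $N=S\vee T$ for commuting {\rm II}$_1$ subfactors $S$ and $T$ with
\begin{equation}
d(P,S),\ d(Q,T)<201\gamma,\qquad d_{\cb}(P,S),\ d_{\cb}(Q,T)\leq601\gamma.
\end{equation}
\end{theorem}

\begin{proof}
Choose $R=R_1\vee R_2$ as above. It is hyperfinite and $R\subset_\gamma N$, so Theorem \ref{Embed} gives a unitary $v$ with $vRv^*\subseteq N$, $\|v-I\|\leq150\gamma$, and $d(R_i,vR_iv^*)\leq100\gamma$ for $i=1,2$. The factor $N_1=v^*Nv$ contains $R$, and
\begin{equation}
d(M,N_1)<301\gamma<1/(3\sqrt2).
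\end{equation}
By Lemmas \ref{Commute} and \ref{Gen}, $N_1$ is generated by the commuting II$_1$ factors $S_1=R_2'\cap N_1$ and $T_1=R_1'\cap N_1$. Put $S=vS_1v^*$ and $T=vT_1v^*$; these are commuting II$_1$ factors which generate $N$. From \eqref{CB},
\begin{equation}
d_{\cb}(P,S)\leq d_{\cb}(P,S_1)+2\|v-I\|\leq601\gamma.
\end{equation}
Since $P=R_2'\cap M$ and $S=(vR_2v^*)'\cap N$, Lemma \ref{RelCom} gives $d(P,S)\leq d(M,N)+200\gamma<201\gamma$. The estimates for $Q$ and $T$ are symmetric.
\end{proof}

\begin{corollary}
If two {\rm II}$_1$ factors with separable preduals are at distance less than $1/1300$, then both are prime or neither is.
\end{corollary}

\section{Cartan masas}\label{S4}

Write $\N(P\subseteq M)$ for the group of unitaries $u\in M$ with $uPu^*=P$. The subalgebra $P$ is \emph{regular} if this group generates $M$, and a \emph{Cartan masa} is a regular maximal abelian subalgebra. The proof of \cite[Theorem 2.1]{Struct} obtains regularity from the reduction to standard form in \cite[Lemma 4.10]{Duke}. Here too Lemma \ref{Generate} can take its place. The transfer of normalisers at the start of the next proof is an idea from \cite[Section 3]{Duke}.

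\begin{lemma}\label{Regular}
Let $M,N\subseteq\B(\Hs)$ be {\rm II}$_1$ factors with separable preduals and $d(M,N)<\gamma<1/(2\sqrt2)$. Suppose that $P\subseteq M\cap N$ is amenable and regular in $M$, with $P'\cap M\subseteq P$. Then $P$ is regular in $N$ and $P'\cap N\subseteq P$.
\end{lemma}

\begin{proof}
We have $P'\cap M\subseteq P'\cap N$, and equality holds by Lemma \ref{RelCom} and \eqref{Riesz}. Put $N_0=\N(P\subseteq N)''$.

Given $u\in\N(P\subseteq M)$, write $\theta_u(p)=upu^*$ for $p\in P$, and choose $y\in N$ with $\|u-y\|<\gamma$. Let $y_u$ be the element of least $\|\cdot\|_2$-norm in the weak$^*$ closed convex hull of $\{\theta_u(w)yw^*:w\in\U(P)\}$. Uniqueness gives $y_up=\theta_u(p)y_u$ for $p\in P$. Since $\theta_u(w)uw^*=u$, we also have $\|u-y_u\|\leq\gamma$. Thus $y_u$ is invertible, $|y_u|\in P'\cap N\subseteq P$, and the unitary $v_u=y_u|y_u|^{-1}\in N$ implements $\theta_u$. In particular $y_u\in N_0$.

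An element of $N_0'\cap N\subseteq P$ commutes with every $v_u$, hence with every $u$, and so is scalar. Thus $N_0$ is irreducible. If $E:M\to P$ is the $\tau_M$-preserving expectation, then $E(uxu^*)=v_uE(x)v_u^*$ for $x\in M$. The normal state $\tau_N\circ E$ is therefore invariant under conjugation by $\N(P\subseteq M)$. By regularity it is a trace, so $\tau_N=\tau_M$ on $P$. As $P$ is hyperfinite by Connes's theorem \cite{Co}, we can form $\Ks$ and $\xi$ from Lemma \ref{State} with $B=P$.

Let $f$ be the projection of $\Ks$ onto $L^2(N_0)^\perp$, and let $g$ be its compression to $L^2(M)$. Then $g$ commutes with the left and right actions of $P$, so its spectral subspace $L$ for the interval $(\gamma^2,1]$ is a closed $P$-bimodule. Suppose that $L\neq0$. The normalisers span a dense subspace of $L^2(M)$, so $\langle\eta_0,u\xi\rangle\neq0$ for some $\eta_0\in L$ and $u\in\N(P\subseteq M)$. Let $\eta\in L$ be the vector of least norm in the closed convex hull of $\{\theta_u(w)\eta_0w^*:w\in\U(P)\}$. Then $\langle\eta,u\xi\rangle=\langle\eta_0,u\xi\rangle$, so $\eta\neq0$. By uniqueness $\zeta=u^*\eta$ commutes with $P$, so $\zeta\in L^2(P'\cap M)\subseteq L^2(P)$. Hence $y_u\zeta\in L^2(N_0)$, and
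\begin{equation}
\langle g\eta,\eta\rangle=\|f\eta\|^2\leq\|(u-y_u)\zeta\|^2\leq\gamma^2\|\eta\|^2,
\end{equation}
contrary to the definition of $L$. So $\|g\|\leq\gamma^2$, which means that the unit ball of $L^2(M)$ lies within $\gamma$ of $L^2(N_0)$. Lemma \ref{Generate} gives $N_0=N$.
\end{proof}

From this point the deduction follows \cite{Struct}, where the theorem below is proved for $\gamma<5.7\times10^{-16}$. It uses one more result of Christensen: von Neumann subalgebras $B,C$ of a II$_1$ factor with $B\subset_\beta C\subset_\beta B$ for some $\beta<1/8$ are unitarily conjugate in that factor. This is \cite[Theorem 4.1]{C:IJM}, in the near inclusion form recorded in \cite[Section 3]{Duke}.

\begin{theorem}\label{Cartan}
Let $M,N\subseteq\B(\Hs)$ be {\rm II}$_1$ factors with separable preduals, and suppose that $M\subset_\gamma N\subset_\gamma M$ with $\gamma<1/2400$.
\begin{enumerate}[\rm(i)]
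\item Let $P\subseteq M$ be amenable and regular with $P'\cap M\subseteq P$. Any von Neumann subalgebra $Q\subseteq N$ with $P\subset_\delta Q\subset_\delta P$ and $300\gamma+\delta<1/8$ is regular and satisfies $Q'\cap N\subseteq Q$.
\item Each Cartan masa $A\subseteq M$ satisfies $d(A,B)<100\gamma$ for some Cartan masa $B\subseteq N$.
\item The relation $d(A,B)<100\gamma$ induces a bijection between the unitary conjugacy classes of Cartan masas in $M$ and those in $N$. In particular, uniqueness of the Cartan masa up to unitary conjugacy passes from $M$ to $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i). Normalising approximants gives $d(M,N)\leq2\gamma$. Choose $\gamma'<\gamma$ with $P\subset_{\gamma'}N$, and let $v$ be the unitary given by Theorem \ref{Embed} for this near inclusion. Then $d(M,v^*Nv)<302\gamma<1/(2\sqrt2)$. By Lemma \ref{Regular}, $Q_1=vPv^*$ is regular in $N$ and contains its relative commutant. Moreover $Q\subset_\beta Q_1\subset_\beta Q$ with $\beta=300\gamma+\delta$, so $Q$ is unitarily conjugate to $Q_1$ in $N$.

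(ii). For $P=A$, the algebra $B=Q_1$ just constructed is a Cartan masa in $N$, and $d(A,B)\leq100\gamma'<100\gamma$.

(iii). Let $A_1,A_2\subseteq M$ and $B_1,B_2\subseteq N$ be Cartan masas with $d(A_i,B_i)<100\gamma$. Suppose that $uA_1u^*=A_2$ for a unitary $u\in M$, and choose $y\in N$ with $\|u-y\|\leq\gamma$. The spectrum of $|y|$ lies in $[1-\gamma,1+\gamma]$, so the unitary $w=y|y|^{-1}$ satisfies $\|u-w\|\leq2\gamma$. Hence $d(wB_1w^*,B_2)<204\gamma<1/8$, and $B_1$ is conjugate to $B_2$ in $N$. This implication and (ii) also hold with $M$ and $N$ interchanged, which gives the bijection.
\end{proof}

\section{Open questions}\label{S5}

The method leaves two points unanswered.
\begin{enumerate}
\item Separability enters Theorem \ref{Main} only through the choice of $R_1$ and $R_2$. Does the theorem hold with the same constants for nonseparable factors?
\item Once $R\subseteq N$, any distance below $1/(3\sqrt2)$ suffices, so almost all of the loss in Theorem \ref{Main} comes from the embedding theorem. What is the smallest possible distance between a prime II$_1$ factor and a non-prime one?
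\end{enumerate}

\end{document}
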